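\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\def\e{\varepsilon}

\begin{document}

\title[Large time behavior for convex Hamiltonians]{Large time behavior of convex Hamilton-Jacobi equations: a necessary and sufficient condition, and the case of unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order Hamilton-Jacobi equations with a continuous, convex and coercive Hamiltonian. For initial data bounded from below, in the whole space under a confinement assumption or in the periodic setting, we characterize the Hamiltonians for which all solutions converge. Convergence fails exactly when there is a nontrivial time-periodic solution, and this is decided by a stationary inequality near the static classes of the Aubry set. For data which are not bounded from below, convergence is false in general. We give conditions under which the solution nevertheless approaches the solutions of the ergodic problem outside a set of times of density zero, and we classify the entire solutions. These conditions hold for $u_t+|Du|^m=l(x)$, $m>1$, when $0\le l\le C(1+|x|)^{m/(2m-1)}$, and the exponent is sharp. They also hold for a class of periodic Eikonal equations in dimension at least two.
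\end{abstract}

\maketitle

\section{Introduction}

We investigate the behavior as $t\to+\infty$ of the solutions of
\begin{equation}\label{cauchy}
\begin{cases}
u_t+H(x,Du)=0 & \text{in }\R^N\times(0,+\infty),\\
u(\cdot,0)=u_0 & \text{in }\R^N,
\end{cases}
\end{equation}
under two standing assumptions:
\begin{align}
&H\in C(\R^N\times\R^N)\text{ and $H(x,\cdot)$ is convex for every $x$},\label{convex}\\
&\inf_{|x|\le R}H(x,p)\to+\infty\ \text{ as $|p|\to+\infty$, for every $R>0$}.\label{coercive}
\end{align}
They include neither strict convexity nor a growth condition in $x$. The examples to keep in mind are
\[
u_t+a(x)|Du|^m=l(x),\qquad a>0,\quad m\ge1,
\]
the case $m=1$ being the Eikonal equation.

Let $L(x,q)=\sup_p\{p\cdot q-H(x,p)\}\in\R\cup\{+\infty\}$. The action of an absolutely continuous curve $\xi$ is $A(\xi)=\int L(\xi,\dot\xi)\,ds$, and $h_t(y,x)$ is the infimum of the actions of the curves which go from $y$ to $x$ in time $t\ge0$. As in~\cite{ii09}, the solution of~\eqref{cauchy} means
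\[
u(x,t)=S_tu_0(x):=\inf_y\{u_0(y)+h_t(y,x)\}.
\]
It is the only viscosity solution when a comparison principle is available, as in the periodic setting or under the assumptions of~\cite{blnp}.

One expects that $u(x,t)+ct\to v(x)$, where $(c,v)$ is a viscosity solution of the ergodic problem
\begin{equation}\label{erg}
H(x,Dv)=c.
\end{equation}
We address two questions. For which Hamiltonians does this hold for every initial datum bounded from below? What remains true for other data?
\smallskip

Many sufficient conditions are known for the first question. In the periodic setting they go back to Namah-Roquejoffre~\cite{nr99}, for Hamiltonians of Eikonal type, and to Fathi~\cite{fathi98}, for strictly convex ones. They were weakened by Barles-Souganidis~\cite{bs00}, Davini-Siconolfi~\cite{ds06} and Barles-Ishii-Mitake~\cite{bim13}. The whole space was treated by Barles-Roquejoffre~\cite{br06}, Ishii~\cite{ishii08}, Ichihara-Ishii~\cite{ii09} and Barles-Ley-Nguyen-Phan~\cite{blnp}. Convexity alone is not enough~\cite{bs00}, and to our knowledge no characterization was available for general convex Hamiltonians. For the second question, the positive results in~\cite{br06,ii09,blnp} tie $u_0$ to a solution or subsolution of~\eqref{erg} with a prescribed constant. Counterexamples are given in~\cite{bs00b,br06,blnp}.
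\smallskip

We start with the ergodic problem. Let $X$ be either $\R^N$ or, when $H$ is $\Z^N$-periodic in $x$, the torus $\T^N$. Let $c_*$ be the infimum of the $c$ for which~\eqref{erg} has a subsolution on $X$. When $X=\R^N$ we assume that $c_*$ is finite and that, for some $\eta,R>0$,
\begin{equation}\label{confine}
H(x,p)\le c_*-\eta\qquad\text{for $|x|\ge R$ and $|p|\le\eta$}.
\end{equation}
For the equations of~\cite{blnp}, this is the compactness assumption $\liminf_{|x|\to\infty}l>\inf l$. Set $d(y,x)=\inf_{t\ge0}\{h_t(y,x)+c_*t\}$. The Aubry set is
\[
\A=\Big\{z\in X:\ \inf_{t\ge1}\{h_t(z,z)+c_*t\}=0\Big\},
\]
and the static class of $z\in\A$ is $\{x: d(z,x)+d(x,z)=0\}$.

We say that a static class $K$ \emph{carries a wave} if there are an open set $U\supset K$, numbers $T,\e>0$ and locally Lipschitz maps $v:U\to\R$ and $\Theta:U\to\R/T\Z$ such that
\begin{equation}\label{wave}
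H(x,Dv+sD\Theta)\le c_*+s\qquad\text{a.e. in $U$, for all $|s|\le\e$}.
\end{equation}
By convexity it suffices to check $s=\pm\e$. The name comes from the fact that $v+f(\Theta-t)-c_*t$ is then a subsolution of the evolution equation in $U$, for every $T$-periodic $f\in C^1$ with $|f'|\le\e$. In the periodic case, $\overline H(P)$ denotes the constant $c_*$ associated with $H(x,P+p)$.

\begin{theorem}[Ergodic problem]\label{thm-erg}
Assume~\eqref{convex}-\eqref{coercive}, and~\eqref{confine} if $X=\R^N$. Then $\A$ is nonempty and compact. Let $K$ be a static class.

\noindent (i) If $K$ carries no wave, then $h_t(z,z)+c_*t\to0$ as $t\to+\infty$, for every $z\in K$.

\noindent (ii) If $K$ carries a wave, there is a locally Lipschitz function $w$ on $X\times\R$, bounded from below and with $w_t$ bounded, which is periodic and not constant in $t$, and satisfies $w(\cdot,t+\tau)=S_\tau w(\cdot,t)+c_*\tau$ for $t\in\R$, $\tau\ge0$.

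\noindent (iii) $K$ carries no wave in each of the following cases.
\begin{itemize}
\item[(a)] There is one point $z\in K$ such that $H(z,\cdot)$ is not affine on any segment $[p,p']$ with $H(z,p)<c_*<H(z,p')$.
\item[(b)] Every continuous map $K\to\R/\Z$ lifts to a continuous map $K\to\R$.
\end{itemize}

\noindent (iv) Let $X=\T^N$. If $\overline H$ is affine and not constant on a segment centered at $0$ and parallel to a vector of $\Z^N$, then $K$ carries a wave. The converse holds if $K=\T^N$ or $N=1$.
\end{theorem}

For the second question we work in $\R^N$, without~\eqref{confine}. A viscosity solution of $u_t+H(x,Du)=0$ is called \emph{admissible} if it is locally Lipschitz and $u_t\ge-M$ a.e. for some constant $M$. It is \emph{entire} if it is defined on $\R^N\times\R$. The function $S_tu_0$ is admissible as soon as $u_0$ is locally Lipschitz and $H(x,Du_0)$ is bounded from above. We use one of the following two assumptions.
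\smallskip

\noindent{\bf (S)} For all $M\in\R$ and $\e>0$, there are continuous functions $V:\R_+\to(0,+\infty)$ and $\kappa:\R_+\to(0,1]$ with
\[
\int_0^{+\infty}\frac{\kappa(r)}{V(r)}\,dr=+\infty
\]
such that, whenever $H(x,p)\le M$ and $H(x,p')\le M$, we have $|H(x,p)-H(x,p')|\le V(|x|)\,|p-p'|$ and
\[
|H(x,p)-H(x,p')|\ge\e\ \Longrightarrow\ \frac{H(x,p)+H(x,p')}{2}-H\Big(x,\frac{p+p'}{2}\Big)\ge\kappa(|x|).
\]

\noindent{\bf (E)} $H(x,p)=a(x)|p|-l(x)$, where $a\in C^2$ is positive, $l\in C^1$, and both are $\Z^N$-periodic. Moreover, no geodesic $\gamma:(-\infty,0]\to\R^N$ of the metric $|dx|/a(x)$ has $Dl(\gamma)$ parallel to $\dot\gamma$ at all times.
\smallskip

Assumption (S) holds, with constant $V$ and $\kappa$, for every periodic strictly convex Hamiltonian. Assumption (E) requires $N\ge2$; an example is given in Section~\ref{ex-eik}.

\begin{theorem}[Entire solutions]\label{thm-entire}
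Assume~\eqref{convex}-\eqref{coercive} and either (S) or (E). Let $u$ be an admissible entire solution. Then $u$ is concave in $t$. Moreover, for every $(x_0,t_0)$ there is a solution $(c,v)$ of~\eqref{erg} in $\R^N$ such that
\[
u(x,t)\le v(x)-ct\quad\text{in $\R^N\times\R$, with equality at $(x_0,t_0)$}.
\]
The admissible entire solutions are exactly the real-valued functions $\inf_i\{v_i(x)-c_it\}$, where the $(c_i,v_i)$ solve~\eqref{erg} and $\sup_ic_i<+\infty$.
\end{theorem}

Our two main results follow.

\begin{theorem}[Large time behavior for data bounded from below]\label{thm-iff}
Assume~\eqref{convex}-\eqref{coercive}, and~\eqref{confine} if $X=\R^N$. The following are equivalent.

\noindent (i) For every $u_0\in C(X)$ bounded from below, $S_tu_0+c_*t$ converges locally uniformly, as $t\to+\infty$, to a solution of~\eqref{erg} with $c=c_*$.

\noindent (ii) There is no $u_0\in C(X)$ bounded from below for which $t\mapsto S_tu_0+c_*t$ is periodic and not constant.

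\noindent (iii) No static class carries a wave.
\end{theorem}

\begin{theorem}[Large time behavior for general data]\label{thm-ae}
Assume~\eqref{convex}-\eqref{coercive} and either (S) or (E). Let $u$ be an admissible solution in $\R^N\times(0,+\infty)$. There is a measurable set $E\subset(0,+\infty)$, with $|E\cap(0,t)|/t\to0$ as $t\to+\infty$, such that every sequence $t_n\to+\infty$ outside $E$ has a subsequence along which
\[
u(x,t_n+t)-u(0,t_n)\to v(x)-ct\quad\text{locally uniformly in $\R^N\times\R$},
\]
for some solution $(c,v)$ of~\eqref{erg}. If $u(0,t)+c_0t$ is bounded for some $c_0$, one can take $E=\emptyset$, and then $c=c_0$.
\end{theorem}

The integral condition in (S) gives the exact threshold for power growth.

\begin{proposition}\label{prop-sharp}
Let $H(x,p)=|p|^m-l(x)$ with $l$ continuous.

\noindent (i) If $m>1$ and $0\le l(x)\le C(1+|x|)^{m/(2m-1)}$, then (S) holds.

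\noindent (ii) Let $l(x)=|x|^\beta$, $\beta>0$, with $m=1$ or $\beta>m/(2m-1)$. There is an admissible entire solution $w$ such that $w+2t$ is periodic and not constant in $t$. Hence Theorems~\ref{thm-entire} and~\ref{thm-ae} fail for this $H$.
\end{proposition}

Some comments are in order. Theorem~\ref{thm-iff} answers the first question. Together with test (a) of Theorem~\ref{thm-erg}(iii), it contains the convergence theorems of~\cite{nr99,fathi98} and~\cite[Theorem 1.3]{blnp}. The conditions of strict convexity type in~\cite{bs00,ii09,bim13} exclude affine segments across the critical level at every point, whereas here one point in each static class is enough. Test (b) is purely topological. It always applies in $X=\R$, and in $X=\R^2$ it applies to every class which does not separate the plane. Neither test is necessary. Under (E), the Hamiltonian is affine along every ray, and yet the solution converges for all data of the form $P\cdot x$ plus a periodic function (Section~\ref{ex-eik}).

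Theorem~\ref{thm-ae} requires no relation between $u_0$ and a particular ergodic constant. It applies for instance to all Lipschitz data under (E), or in the situation of Proposition~\ref{prop-sharp}(i). Its conclusion is weaker than convergence, and this cannot be avoided: the constant $c$ may depend on the subsequence, and $E$ may have to be unbounded (Section~\ref{ex-times}). We do not claim that (S) or (E) is necessary in general. Proposition~\ref{prop-sharp}(ii) shows that the time-periodic counterexample of~\cite[Section 5]{blnp} has analogues for uniformly convex Hamiltonians: for $u_t+|Du|^2=|x|^\beta$ they exist exactly when $\beta>2/3$.
\smallskip

Several ideas come from earlier work. Changing the duration of an optimal curve at small cost is the method of~\cite{ds06,ishii08,ii09}, and comparing time shifts of a solution is the method of~\cite{bs00}. Lemma~\ref{dichotomy} below is a continuous counterpart of the cyclicity theorem for max-plus matrices~\cite{bcoq}. Related periodic phenomena occur for time-periodic Hamiltonians~\cite{fm00,berroq}, and traveling waves for Hamiltonians independent of $x$ are studied in~\cite{panov}. A necessary and sufficient condition of a different nature, for reversible Hamiltonians in $\R^N$, is given in~\cite{lwwy}. Theorem~\ref{thm-entire} resembles the description of the entire positive solutions of the heat equation~\cite{kt85}, and its last step is a construction of Busemann type, as in~\cite{im07}. Statements valid outside a set of times of density zero are known for extended gradient systems~\cite{gs01}. We do not treat second-order equations, for which we refer to~\cite{cgmt,ln,bqr}, nor rates of convergence, for which see~\cite{cz26}.
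\smallskip

Section~\ref{sec-erg} contains the proof of Theorem~\ref{thm-erg}, and Section~\ref{sec-entire} that of Theorem~\ref{thm-entire}. The two large time results are deduced in Section~\ref{sec-large}. Section~\ref{sec-ex} gives examples and the proof of Proposition~\ref{prop-sharp}. The classical tools that we use are stated in the Appendix.

\section{The ergodic problem}\label{sec-erg}

In this section we make the assumptions of Theorem~\ref{thm-erg}, and we subtract a constant from $H$ so that $c_*=0$. Subsolutions refer to $H(x,Dv)\le0$, and one exists by~\eqref{coercive} and Ascoli's theorem. By Theorem~\ref{tools}(i) and (iii), closed curves (loops) have nonnegative action, $d$ is finite and locally Lipschitz, and $d(y,\cdot)$ is a subsolution. The function $\alpha(x)=\inf_{t\ge1}h_t(x,x)$ satisfies
\[
0\le\alpha(x)\le\alpha(y)+d(x,y)+d(y,x).
\]
So $\alpha$ is continuous, and the static classes are closed subsets of $\A=\{\alpha=0\}$. Repeating a loop several times, we see that every $z\in\A$ is the base point of loops with arbitrarily large duration and arbitrarily small action.

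Given a subsolution $\psi$, the \emph{excess} of a curve $\xi$ from $y$ to $x$ is $A(\xi)-\psi(x)+\psi(y)$. It is nonnegative and additive under concatenation, and it equals the action for loops.

\begin{lemma}\label{long}
There is a bounded subsolution $\psi$ with the following property. For every $C>0$ there is a compact set $Q_C$ such that, for every $\delta>0$, all curves with excess at most $C$ and large enough duration lie in $Q_C$ and meet $\{\alpha\le\delta\}$. Moreover, $\A$ is nonempty and compact.
\end{lemma}

\begin{proof}
On the torus, any subsolution $\psi$ and $Q_C=\T^N$ will do. Let $X=\R^N$. By~\eqref{confine}, $L(x,q)\ge\eta(1+|q|)$ for $|x|\ge R$. Cutting curves at their last exit from $B(0,R)$, we find that $d(0,x)\to+\infty$ as $|x|\to\infty$. Let $\psi=\min\{d(0,\cdot),k\}$, where $k>\max_{\overline B(0,R)}d(0,\cdot)$. It is an a.e. subsolution, and it is constant outside some ball $B(0,R')$ with $R'>R$. The excess of $\xi$ is therefore at least
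\[
\eta\int_{\{|\xi|>R'\}}(1+|\dot\xi|)\,ds .
\]
If the excess is at most $C$ and the duration exceeds $C/\eta$, then $\xi$ lies in $Q_C=\overline B(0,R'+C/\eta)$.

In both cases, cover $Q_C$ by $n$ sets of diameter at most $\delta'$. A curve in $Q_C$ with excess at most $C$ and duration at least $jn$ has a piece of duration $n$ with excess at most $C/j$. On this piece, two times at distance at least $1$ give points in the same set of the cover. Closing the curve between them by Theorem~\ref{tools}(i), we obtain a loop of duration at least $1$ and action at most $C/j+C'\delta'$, where $C'$ depends only on $Q_C$ and $\psi$. It remains to choose $\delta'$ small and $j$ large.

The points of $\A$ lie on long loops of action at most $1$, so $\A\subset Q_1$ is compact. Suppose that $\A=\emptyset$. Then $\min_{Q_1}\alpha>0$, so there is $t_0$ such that every curve of duration $t_0$ has excess at least $1$. Hence $A(\xi)-t/t_0\ge-1-\operatorname{osc}\psi$ for every curve $\xi$, where $t$ is its duration. The infimum of this quantity over the curves ending at $x$ is a finite function of $x$. By Theorem~\ref{tools}(i) and (iii), it is a subsolution of~\eqref{erg} with $c=-1/t_0$. This contradicts $c_*=0$.
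\end{proof}

The next lemma is the key step. It shows that a failure of convergence always has an exact period.

\begin{lemma}\label{dichotomy}
Let $z\in\A$. Either $h_t(z,z)\to0$ as $t\to+\infty$, or there are $T,\e>0$ such that
\begin{equation}\label{period}
h_t(z,z)\ge\e\operatorname{dist}(t,T\Z)\qquad\text{for all $t\ge0$}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h_t=h_t(z,z)$. We first show that for every $\delta\in(0,1)$ there is $\Lambda$ such that
\begin{equation}\label{dense}
\text{every interval $[t,t+\Lambda]$, $t\ge0$, contains some $s$ with $h_s\le\delta$}.
\end{equation}
By compactness and Theorem~\ref{tools}(i), there is $\Lambda$ such that each $x\in Q_1$ can be joined to $z$ in time at most $\Lambda$ with action at most $d(x,z)+\delta/2$. Take a loop $\xi$ at $z$ with action at most $\delta/2$, which is longer than $t$ and long enough to lie in $Q_1$. Then $A(\xi|_{[0,t]})+d(\xi(t),z)\le\delta/2$. Following $\xi$ up to time $t$ and then returning to $z$ gives~\eqref{dense}.

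Now define, for $t\in\R$,
\[
\rho(t)=\inf_{s,s'\ge0}\{h_s+h_{s'}+|s-s'-t|\}.
\]
The function $\rho$ is even, and it is subadditive because loops can be concatenated. Moreover $0\le\rho(t)\le|t|$, and $\rho(t)\le h_t$ for $t\ge0$. In particular
\begin{equation}\label{translate}
|\rho(t+\tau)-\rho(t)|\le\rho(\tau)\qquad\text{for all $t,\tau\in\R$}.
\end{equation}
By~\eqref{dense} and~\eqref{translate}, $\rho$ is continuous and almost periodic in the sense of Bohr.
\smallskip

\noindent{\it 1st case: $\rho\not\equiv0$.} Since $\rho(0)=0$, the function $\rho$ is not constant. By the uniqueness theorem for almost periodic functions~\cite{besi}, there is $\omega>0$ such that
\[
\hat\rho:=\lim_{\ell\to\infty}\frac1{2\ell}\int_{-\ell}^{\ell}\rho(t)e^{-i\omega t}\,dt\ne0 .
\]
The corresponding coefficient of $\rho(\cdot+\tau)-\rho$ is $\hat\rho\,(e^{i\omega\tau}-1)$. Thus~\eqref{translate} gives $|\hat\rho|\,|e^{i\omega\tau}-1|\le\rho(\tau)\le h_\tau$ for $\tau\ge0$. This implies~\eqref{period} with $T=2\pi/\omega$ and $\e=4|\hat\rho|/T$.
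\smallskip

\noindent{\it 2nd case: $\rho\equiv0$.} Fix $\delta$, take $\Lambda$ from~\eqref{dense} and an integer $n\ge\Lambda/\delta$. For $0\le j\le n$, choose $s_j,s_j'\ge0$ with
\[
h_{s_j}+h_{s'_j}+|s_j-s_j'-j\delta|\le\frac{\delta}{n+1},
\]
and set $s^*=\sum_js_j'$. The number $\tau_j=s_j+\sum_{i\ne j}s_i'$ satisfies $h_{\tau_j}\le\delta$ and $|\tau_j-s^*-j\delta|\le\delta$.

Let $t\ge s^*+\Lambda+\delta$. By~\eqref{dense}, there is $s$ with $h_s\le\delta$ and $t-s-s^*-\delta\in[0,\Lambda]$. Choose $j$ such that this number lies in $[j\delta,(j+1)\delta)$. Then $t-3\delta\le s+\tau_j\le t$. Staying at $z$ for the remaining time, we get $h_t\le2\delta+3\delta|L(z,0)|$. Hence $h_t\to0$.
\end{proof}

\begin{lemma}\label{local}
Let $K$ be a static class, $U\supset K$ an open set and $z\in K$. The loops at $z$ with small enough action stay in $U$. No locally Lipschitz subsolution $v$ in $U$ satisfies $H(x,Dv)\le-\delta<0$ a.e. near $z$.
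\end{lemma}

\begin{proof}
Let $U'\supset K$ be a bounded open set whose closure is in $U$. The function $d(z,\cdot)+d(\cdot,z)$ is bounded from below on $\partial U'$ by a positive constant. On a loop at $z$, it is at most the action of the loop. This proves the first claim.

Suppose that $v$ is as in the second claim, with the strict inequality holding near $\overline B(z,r)\subset U$. For small $\sigma>0$, the function $v'=v-\sigma(r-|\cdot-z|)_+$ is still a subsolution in $U$. Consider a loop at $z$ in $U$, of duration at least $1$. If it stays in the ball, its action is at least $\delta$. Otherwise we apply Theorem~\ref{tools}(iii) to $v'$ up to the first exit time and to $v$ afterwards, and the action is at least $\sigma r$. Together with the first claim, this contradicts $z\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-erg}]
The statement on $\A$ is in Lemma~\ref{long}. Fix $z\in K$. Once $T$ is given, we write $\|t\|=\operatorname{dist}(t,T\Z)$. By Lemma~\ref{dichotomy}, parts (i) and (ii) follow from the next three steps.
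\smallskip

\noindent{\it Step 1: if~\eqref{period} holds, there is a periodic solution.} Define
\[
w(x,t)=\inf_{s\ge0}\{h_s(z,x)+\e\|t-s\|\}.
\]
This function is $T$-periodic and $\e$-Lipschitz in $t$. We have $\inf_tw(x,t)=d(z,x)\ge-\operatorname{osc}\psi$, and~\eqref{period} gives $w(z,t)=\e\|t\|$. Concatenating curves, we obtain
\begin{equation}\label{dom}
w(x,t+\tau)\le w(y,t)+h_\tau(y,x).
\end{equation}
With Theorem~\ref{tools}(i), this shows that $w$ is locally Lipschitz.

Let $\tau>0$. A loop at $z$ with duration $s'\ge\tau$ and action at most $\delta$ satisfies $\e\|s'\|\le\delta$ by~\eqref{period}. Inserting it at the beginning of a curve increases the quantity in the definition of $w$ by at most $2\delta$. So the infimum may be restricted to $s\ge\tau$. Cutting the curves at time $s-\tau$, and using~\eqref{dom}, we conclude that $w(\cdot,t+\tau)=S_\tau w(\cdot,t)$.
\smallskip

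\noindent{\it Step 2: if~\eqref{period} holds, $K$ carries a wave.} Let
\[
W=\{(x,\theta)\in X\times\R:\ w(x,\theta)+d(x,z)<\e T/40\}.
\]
This set is open, and its projection $U$ on $X$ contains $K$. If $\xi$ goes from $x$ to $z$ in time $s$, then~\eqref{dom} gives $\e\|t+s\|\le w(x,t)+A(\xi)$ for all $t$. We add this inequality at the times $t$ and $\theta$ and minimize over $\xi$:
\[
\e\|t-\theta\|\le w(x,t)+w(x,\theta)+2d(x,z).
\]
Consequently, if $(x,\theta)$ and $(x,\theta')$ are in $W$, then
\begin{equation}\label{well}
\|\theta'-\theta\|<\frac T{20},\qquad w(x,t)-w(x,\theta)>\e\|t-\theta\|-\frac{\e T}{20}\quad\text{for all $t$}.
\end{equation}
For $(x,\theta)\in W$, set
\[
\psi_\pm(x,\theta)=\min_{|t-\theta|\le T/4}\Big\{w(x,t)\pm\frac\e2\,t\Big\}.
\]
By~\eqref{well}, the minimizers of the same expression over $|t-\theta|\le T/2$ satisfy $|t-\theta|<T/10$. Hence the minimum is the same over any interval lying between these two. If $(x,\theta')\in W$ and $|\theta'-\theta-nT|<T/20$ with $n\in\Z$, it follows that
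\[
\psi_\pm(x,\theta')=\psi_\pm(x,\theta)\pm\frac\e2\,nT .
\]
Therefore $v=(\psi_++\psi_-)/2$ and $\Theta=(\psi_+-\psi_-)/\e \bmod T$ depend only on $x\in U$. They are locally Lipschitz, because $W$ is open and the same $\theta$ can be used near a given point.

Fix $\theta$, and let $\xi$ go from $y$ to $x$ in time $\tau\le T/10$ within the open set $\{(\cdot,\theta)\in W\}$. If $t$ is a minimizer for $\psi_\pm(y,\theta)$, then $|t+\tau-\theta|\le T/4$. So~\eqref{dom} yields
\[
\psi_\pm(x,\theta)\le\psi_\pm(y,\theta)+A(\xi)\pm\frac\e2\,\tau .
\]
By Theorem~\ref{tools}(iii), $H(x,Dv\pm\frac\e2D\Theta)\le\pm\frac\e2$ a.e. in $U$. This is~\eqref{wave} with $\e/2$ in place of $\e$.
\smallskip

\noindent{\it Step 3: if $K$ carries a wave, $h_t(z,z)$ does not tend to $0$.} By Lemma~\ref{local}, there is $\delta>0$ such that the loops $\xi$ at $z$ with action less than $\delta$ stay in $U$. Along such a loop, of duration $t$, a lift of $\Theta$ increases by $nT$ for some $n\in\Z$. Applying Theorem~\ref{tools}(iii) to local lifts of $v\pm\e\Theta$ and summing, we get $\pm\e nT\le A(\xi)\pm\e t$. Hence $h_t(z,z)\ge\min\{\delta,\e\|t\|\}$ for all $t$.
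\smallskip

\noindent (iii) Suppose that $K$ carries a wave. In case (a), let $p,q$ satisfy $H(z,p\pm\e q)\le\pm\e$. The convex function $s\mapsto H(z,p+sq)-s$ is nonpositive on $[-\e,\e]$. If it vanished at $0$ it would vanish identically there, which is excluded. So $H(z,p)<0$. By~\eqref{coercive} and compactness, there is $\delta>0$ such that, for $x$ near $z$, the inequalities $H(x,p\pm\e q)\le\pm\e$ imply $H(x,p)\le-\delta$. Thus $v$ contradicts Lemma~\ref{local}.

In case (b), lift $\Theta|_K$ to $\R$ and extend the lift to a continuous function on $X$. Near $K$, this function is within $T/4$ of $\Theta$ modulo $T$. So $\Theta$ has a real lift on a neighborhood of $K$. There, $H(x,D(v-\e\Theta))\le-\e$, which again contradicts Lemma~\ref{local}.
\smallskip

\noindent (iv) Suppose that $\overline H(\pm\sigma k)=\pm\e$, with $k\in\Z^N$ and $\sigma,\e>0$. There are Lipschitz functions $\psi_\pm$ such that $\psi_\pm\mp\sigma k\cdot x$ is periodic and $H(x,D\psi_\pm)\le\pm\e$. Then $v=(\psi_++\psi_-)/2$ and $\Theta=(\psi_+-\psi_-)/(2\e)$ define a wave on $U=\T^N$, with $T=\sigma/\e$.

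Conversely, suppose that $K=\T^N$ carries a wave. A lift of $\Theta$ to $\R^N$ is the sum of $Tk\cdot x$, with $k\in\Z^N$, and of a periodic function. So $\overline H(\pm\e Tk)\le\pm\e$. Since $\overline H$ is convex and $\overline H(0)=0$, it is affine and not constant on $[-\e Tk,\e Tk]$. Finally, if $N=1$ and $K\ne\T^1$, then $K$ is homeomorphic to a compact subset of $\R$, and it carries no wave by (iii)(b).
\end{proof}

\section{Entire solutions}\label{sec-entire}

In this section we make the assumptions of Theorem~\ref{thm-entire}. If $u$ is admissible with constant $M$, then $H(x,Du)=-u_t\le M$ a.e. By~\eqref{coercive},
\begin{equation}\label{lip}
\text{$|Du|$ and $|u_t|$ are bounded locally in $x$, uniformly in $t$}.
\end{equation}
A curve $\gamma$ is \emph{calibrated} by $u$ if $u(\gamma(s'),s')-u(\gamma(s),s)=A(\gamma|_{[s,s']})$ for all $s<s'$. For an arbitrary curve, the inequality $\le$ holds by Theorem~\ref{tools}(iii).

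\begin{lemma}\label{ray}
Let $u$ be an admissible entire solution with constant $M$. Let $V$ be given by (S) for the level $M+1$ and any $\e$, or let $V=\max a$ under (E). Each point $(x_0,t_0)$ is the end of a calibrated curve $\gamma:(-\infty,t_0]\to\R^N$, and $|\dot\gamma|\le V(|\gamma|)$ a.e.
\end{lemma}

\begin{proof}
Let $\gamma$ be calibrated on some interval. By Theorem~\ref{tools}(ii), for a.e. $s$ there is $(p,q)$ with $q+H(\gamma,p)\le0$, $q\ge-M$ and
\[
L(\gamma,\dot\gamma)=q+p\cdot\dot\gamma\le p\cdot\dot\gamma-H(\gamma,p).
\]
So $\dot\gamma$ is a subgradient of $H(\gamma,\cdot)$ at $p$, and $H(\gamma,p)\le M$. This gives the bound on $|\dot\gamma|$. Since $\int^\infty dr/V=+\infty$, the curve cannot escape to infinity in finite time, and it has a limit at any finite end of its interval. By Theorem~\ref{tools}(iv), a calibrated curve ending at $(x_0,t_0)$ exists, and a maximal one is defined on $(-\infty,t_0]$.
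\end{proof}

We set
\[
\bar u(x,t,\sigma)=\frac{u(x,t+\sigma)+u(x,t-\sigma)}2 .
\]
Since $u$ is continuous, concavity in $t$ is equivalent to $\bar u\le u$.

\begin{proof}[Proof of the concavity under (S)]
Fix $(x_0,t_0)$ and $\sigma_0>0$. Choose $M>0$ such that $u_t\ge-M$ everywhere and $u_t\le M$ for $x$ near $x_0$. The function
\[
(x,t)\mapsto\inf_{\tau\ge0}\{u(x,t-\tau)+M\tau\}
\]
agrees with $u$ at $x=x_0$. It is finite by~\eqref{lip}, it is a solution by Theorem~\ref{tools}(v), and it is $M$-Lipschitz in $t$. We may therefore assume that $|u_t|\le M$ everywhere.

Let $\e>0$, and take $V,\kappa$ from (S) for $M+1$ and $\e$. For a.e. $(x,t,\sigma)$, the function $u$ is differentiable at both points $(x,t\pm\sigma)$. Let $p_\pm$ be its spatial gradients there, and let $H_\pm=H(x,p_\pm)\in[-M,M]$. Then
\[
\bar u_t=-\frac{H_++H_-}2,\qquad D_x\bar u=\frac{p_++p_-}2,\qquad \bar u_\sigma=\frac{H_--H_+}2\le M .
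\]
Thus $\bar u_t+H(x,D_x\bar u)\le0$ by convexity, and this quantity is at most $-\kappa(|x|)$ where $\bar u_\sigma\ge\e$. In both cases,
\begin{equation}\label{transport}
\bar u_t+H(x,D_x\bar u)+\frac{\kappa(|x|)}M(\bar u_\sigma-\e)\le0\qquad\text{a.e.}
\end{equation}
The left-hand side is a convex function of the full gradient of $\bar u$.

Let $\gamma$ be given by Lemma~\ref{ray}, and let
\[
\sigma(s)=\sigma_0-\frac1M\int_s^{t_0}\kappa(|\gamma(s')|)\,ds'.
\]
The integral diverges as $s\to-\infty$. This is clear if $\gamma$ is bounded. Otherwise it follows from $\kappa(|\gamma|)\ge\frac\kappa V(|\gamma|)\,|\dot\gamma|$ and (S). So $\sigma(s_0)=0$ for some $s_0<t_0$. By~\eqref{transport} and Theorem~\ref{tools}(ii),
\[
\frac d{ds}\,\bar u(\gamma(s),s,\sigma(s))\le L(\gamma,\dot\gamma)+\e\dot\sigma\qquad\text{a.e.}
\]
We integrate over $[s_0,t_0]$ and use that $\gamma$ is calibrated:
\[
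\bar u(x_0,t_0,\sigma_0)\le u(\gamma(s_0),s_0)+A(\gamma|_{[s_0,t_0]})+\e\sigma_0=u(x_0,t_0)+\e\sigma_0 .
\]
Since $\e$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of the concavity under (E)]
Here $L(x,q)=l(x)$ if $|q|\le a(x)$, and $L=+\infty$ otherwise. Admissible solutions are globally Lipschitz. If $u$ is not concave in $t$, there are $\sigma_1,\e>0$ such that
\[
\mu:=\sup\{\bar u(x,t,\sigma)-u(x,t)-\e\sigma:\ (x,t)\in\R^{N+1},\ 0\le\sigma\le\sigma_1\}
\]
is positive, and it is finite. Along a maximizing sequence, we translate $u$ by vectors of $\Z^N\times\R$, subtract constants and pass to the limit. This gives another admissible entire solution, still called $u$, for which the supremum equals $\mu$ and is attained at some $(x_0,0,\sigma_0)$. Necessarily $\sigma_0>0$. Let $\gamma$ be calibrated and end at $(x_0,0)$.

Let $b<0$ and $0<\tau<\min\{\sigma_0,|b|\}$. Let $\xi_\pm$ be curves from $\gamma(b)$ to $x_0$ with durations $|b|\pm\tau$. Then
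\begin{align*}
2u(x_0,0)+2\mu+2\e\sigma_0&=u(x_0,\sigma_0)+u(x_0,-\sigma_0)\\
&\le2\bar u(\gamma(b),b,\sigma_0-\tau)+A(\xi_+)+A(\xi_-)\\
&\le2u(\gamma(b),b)+2\mu+2\e(\sigma_0-\tau)+A(\xi_+)+A(\xi_-).
\end{align*}
Since $\gamma$ is calibrated, this reads
\begin{equation}\label{rigid}
A(\xi_+)+A(\xi_-)-2A(\gamma|_{[b,0]})\ge2\e\tau .
\end{equation}

We first deduce that $|\dot\gamma|=a(\gamma)$ a.e. Otherwise $|\dot\gamma|\le(1-\delta)a(\gamma)$ on a set $J\subset[b,0]$ of positive measure, for some $b<0$ and $\delta>0$. For small $\theta>0$, the time changes $ds'=(1\pm\theta\mathbf 1_J)\,ds$ give curves with durations $|b|\pm\theta|J|$ and actions $A(\gamma|_{[b,0]})\pm\theta\int_Jl(\gamma)\,ds$. This contradicts~\eqref{rigid}.

Next, let $\zeta:[b,0]\to\R^N$ be Lipschitz and vanish at both ends. Run at full speed, the curve $\gamma_\theta=\gamma+\theta\zeta$ has duration and action
\[
\ell(\theta)=\int_b^0\frac{|\dot\gamma_\theta|}{a(\gamma_\theta)}\,ds,\qquad C(\theta)=\int_b^0l(\gamma_\theta)\frac{|\dot\gamma_\theta|}{a(\gamma_\theta)}\,ds .
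\]
Both are $C^1$ near $\theta=0$. If $\ell'(0)\ne0$, we can solve $\ell(\theta_\pm)=|b|\pm\tau$ for small $\tau$. Then $C(\theta_+)+C(\theta_-)-2C(0)=o(\tau)$, which contradicts~\eqref{rigid}. So $\ell'(0)=0$ for all $b$ and $\zeta$, that is, $\gamma$ is a geodesic.

Finally, $u(x_0,0)\le u(\gamma(b),-\ell(\theta))+C(\theta)$, with equality at $\theta=0$. Since $u$ is Lipschitz and $\ell'(0)=0$, we get $C(\theta)\ge C(0)-o(|\theta|)$. Hence $C'(0)=0$. We subtract from this identity the first variation of the length in the direction $l(\gamma)\zeta$, which also vanishes. With $e=\dot\gamma/|\dot\gamma|$, what is left is
\[
\int_b^0\big(Dl(\gamma)-(Dl(\gamma)\cdot e)\,e\big)\cdot\zeta\,ds=0 .
\]
So $Dl(\gamma)$ is parallel to $\dot\gamma$ at all times, which is excluded by (E).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-entire}]
Let $\gamma$ be calibrated and end at $(x_0,t_0)$. For $s\le t_0$, let $I_s$ be the set of $c\in\R$ such that
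\[
u(\gamma(s),t)+ct\le u(\gamma(s),s)+cs\qquad\text{for all $t\in\R$}.
\]
By concavity, $I_s$ is a nonempty compact interval, and $I_s\subset(-\infty,M]$. For $s<s'$ and $\tau\in\R$, we have
\[
u(\gamma(s'),s'+\tau)\le u(\gamma(s),s+\tau)+A(\gamma|_{[s,s']}),
\]
with equality at $\tau=0$. Hence $I_s\subset I_{s'}$, and we can choose $c$ in all the $I_s$. Define
\[
v(x)=\inf_{s\le t_0,\ \tau\ge0}\{u(\gamma(s),s)+cs+h_\tau(\gamma(s),x)+c\tau\}.
\]
From $u(x,t)\le u(\gamma(s),t-\tau)+h_\tau(\gamma(s),x)$ and $c\in I_s$, we obtain $u(x,t)+ct\le v(x)$. The choice $s=t_0$, $\tau=0$ gives equality at $(x_0,t_0)$.

By Theorem~\ref{tools}(i), $v$ is finite and locally Lipschitz. Since $\gamma$ is calibrated, replacing $(s,\tau)$ by $(s-k,\tau+k)$ with $k>0$ does not increase the expression defining $v$. So the infimum may be restricted to $\tau\ge k$. Cutting curves as in Step 1 of Section~\ref{sec-erg}, we get $v=S_kv+ck$ for all $k>0$. By Theorem~\ref{tools}(iv), $(c,v)$ solves~\eqref{erg}.

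Thus $u$ is an infimum of the stated form. Conversely, such an infimum is an admissible entire solution by~\eqref{coercive} and Theorem~\ref{tools}(v).
\end{proof}

\section{Large time behavior of solutions}\label{sec-large}

\subsection{Proof of Theorem~\ref{thm-iff}}

We again assume $c_*=0$. It is clear that (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm-erg}(ii). Assume (iii), so that $h_t(z,z)\to0$ for every $z\in\A$. Let $u_0$ be continuous and bounded from below, let $u(\cdot,t)=S_tu_0$, and set
\[
g(x)=\inf_y\{u_0(y)+d(y,x)\},\qquad v(x)=\min_{z\in\A}\{g(z)+d(z,x)\}.
\]
Since $d\ge-\operatorname{osc}\psi$, these functions are finite and locally Lipschitz. Inserting long loops at $z$ shows, as before, that $S_\tau v=v$ for all $\tau$. So $v$ solves~\eqref{erg} with $c=0$.

Fix $x$ and $\delta>0$. There are $z\in\A$, $y\in X$ and $t_1,t_2\ge0$ with
\[
u_0(y)+h_{t_1}(y,z)+h_{t_2}(z,x)\le v(x)+\delta .
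\]
Every $x'$ close enough to $x$ can be reached from $x$ in a time $t_3\le1$ with action at most $\delta$. For large $t$, we thus have
\[
u(x',t)\le v(x)+2\delta+h_{t-t_1-t_2-t_3}(z,z).
\]
By a covering argument, $u\le v+o(1)$ uniformly on compact sets as $t\to+\infty$.

For the reverse inequality, let $x$ range over a compact set. Let $\xi$ be a curve of duration $t$, ending at $x$, with $u_0(\xi(0))+A(\xi)\le u(x,t)+1/t$. Its excess is bounded uniformly for large $t$, because of the upper bound on $u$ and the bounds on $u_0$ and $\psi$. By Lemma~\ref{long}, $\xi$ passes through a point $x_t$ in a fixed compact set, with $\alpha(x_t)\to0$ uniformly in $x$. Then $\operatorname{dist}(x_t,\A)\to0$, and
\[
u(x,t)+\frac1t\ge g(x_t)+d(x_t,x)\ge v(x)-o(1).
\]
This proves (i).\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm-ae}}

By~\eqref{lip}, every sequence $t_n\to+\infty$ has a subsequence along which $u(x,t_n+t)-u(0,t_n)$ converges locally uniformly. The limit $w$ is an admissible entire solution, so it is concave in $t$ by Theorem~\ref{thm-entire}.

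Suppose that $w(0,t)=-ct$ for all $t$ and some $c$. By~\eqref{lip}, for each $x$ the concave function $t\mapsto w(x,t)+ct$ is bounded on $\R$. It is therefore constant, so $w=v(x)-ct$ and $(c,v)$ solves~\eqref{erg}. If $u(0,t)+c_0t$ is bounded, then $w(0,t)+c_0t$ is concave and bounded, hence zero. This proves the last assertion.

In general, it remains to find $E$ such that $w(0,\cdot)$ is affine whenever the $t_n$ avoid $E$. The function $f(t)=u(0,t)$ is Lipschitz. For an integer $k\ge1$, let
\[
\Delta_k(t)=f(t+k)+f(t-k)-2f(t)\quad\text{for $t>k$},
\]
and $\Delta_k(t)=0$ for $t\le k$. We have $|\Delta_k|\le Ck$. Since all the limits $w$ are concave in time, $\limsup_{t\to\infty}\Delta_k(t)\le0$. On the other hand,
\[
\int_k^t\Delta_k(s)\,ds=\int_{t-k}^t\big(f(s+k)-f(s)\big)\,ds-\int_0^k\big(f(s+k)-f(s)\big)\,ds
\]
is bounded in $t$. Writing $|\Delta_k|=2(\Delta_k)_+-\Delta_k$, we conclude that $\frac1t\int_0^t|\Delta_k|\to0$.

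The bounded function $\Delta=\sum_k2^{-k}|\Delta_k|$ therefore has averages tending to $0$. By the Koopman-von Neumann lemma, there is a set $E$ of density zero such that $\Delta(t)\to0$ as $t\to+\infty$ outside $E$. If $t_n\notin E$, the limit satisfies $w(0,k)+w(0,-k)=2w(0,0)=0$ for all $k$. A concave function with this property is affine.\hfill$\Box$

\section{Examples}\label{sec-ex}

\subsection{A wave in the plane, and its destruction at one point}

In $\R^2$, let
\[
H(x,p)=(|p|-1)_++b(x)\cdot p-l(x),
\]
where $b(x)=x^\perp/(2\max\{2,|x|\})$ and $l(x)=\min\{1,(|x|-1)^2\}$. We have $L\ge l$ and $L(x,b(x))=l(x)$. The unit circle is a closed orbit of $b$ with zero action. Hence $c_*=0$, \eqref{confine} holds, and $\A$ is the unit circle, which forms one static class.

On $U=\{1/2<|x|<2\}$, the pair $v=0$, $\Theta=4\arg x$ satisfies~\eqref{wave} with $\e=1/8$ and $T=8\pi$. So convergence fails for some data bounded from below. Now add to $H$ a term $\chi(x)|p|^2$, where $\chi\ge0$ is continuous, has compact support and is positive at one point of the circle. This changes neither $c_*$ nor $\A$. By test (a), all solutions with data bounded from below converge, however small the support of $\chi$ is.

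\subsection{Proof of Proposition~\ref{prop-sharp}}

(i) Let $\Lambda(r)=|M|+1+C(1+r)^{m/(2m-1)}$. If $H(x,p)\le M$, then $|p|^m\le\Lambda(|x|)$. So we can take $V=m\Lambda^{1-1/m}$. The function
\[
\chi(s)=\frac{1+s}2-\Big(\frac{1+s^{1/m}}2\Big)^m
\]
is positive on $[0,1)$, with $\chi(1)=\chi'(1)=0$ and $\chi''(1)>0$. Hence $\chi(s)\ge c_m(1-s)^2$ on $[0,1]$ for some $c_m>0$. If $|p|^m+\e\le|p'|^m\le\Lambda$, the triangle inequality gives
\[
\frac{|p|^m+|p'|^m}2-\Big|\frac{p+p'}2\Big|^m\ge|p'|^m\,\chi\Big(\frac{|p|^m}{|p'|^m}\Big)\ge\frac{c_m\e^2}{\Lambda}.
\]
We take $\kappa=\min\{1,c_m\e^2/\Lambda\}$. Then $\kappa/V$ is bounded from below by a multiple of $\Lambda^{-(2m-1)/m}$, hence by a multiple of $1/(1+r)$.
\smallskip

\noindent (ii) For $\lambda\in[1,3]$, let
\[
v_\lambda(x)=-\int_0^{|x|}(r^\beta+\lambda)^{1/m}\,dr .
\]
Then $H(x,Dv_\lambda)=\lambda$ for $x\ne0$. Our assumption on $m$ and $\beta$ gives a constant $k\ge1$ such that, for all $x$ and $\lambda$,
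\[
0\le\partial_\lambda^2v_\lambda(x)=\frac{m-1}{m^2}\int_0^{|x|}(r^\beta+\lambda)^{1/m-2}\,dr\le k .
\]
Define
\[
\phi(x,t)=\max_{1\le\lambda\le3}\{v_\lambda(x)-\lambda t-k(\lambda-2)^2\}.
\]
The expression in braces is strictly concave in $\lambda$, so the maximizer is unique. Hence $\phi$ is a $C^1$ solution for $x\ne0$, with $-3\le\phi_t\le-1$. It is a subsolution everywhere by Theorem~\ref{tools}(iii). It has no subdifferential at $x=0$, since $\phi(x,t)\le\phi(0,t)-|x|$. So $\phi$ is an admissible entire solution.

Since $\phi+2t\ge v_2$, Theorem~\ref{tools}(v) shows that
\[
w(x,t)=\inf_{n\in\Z}\{\phi(x,t+n)+2n\}
\]
is an admissible entire solution, and $w+2t$ is $1$-periodic in $t$. Finally, $\phi(0,t)+2t$ is even, increasing in $|t|$, and equal to $t^2/(4k)$ for $|t|\le2k$. Therefore $w(0,t)+2t=\operatorname{dist}(t,\Z)^2/(4k)$.\hfill$\Box$

\subsection{Periodic Eikonal equations}\label{ex-eik}

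Assume (E) and let $P\in\R^N$. We claim that, if $u_0-P\cdot x$ is continuous and periodic, then $S_tu_0+\overline H(P)t$ converges uniformly. Otherwise, Theorems~\ref{thm-iff} and~\ref{thm-erg}(ii), applied to $H(x,P+p)$ on $\T^N$, provide a time-periodic function $w$ which is not constant in $t$. Then $P\cdot x+w-\overline H(P)t$ is an admissible entire solution which is not concave in $t$. This contradicts Theorem~\ref{thm-entire}.

The situation is opposite when $N=1$. Outside its flat part, $\overline H$ is given by $\int_0^1(l+\overline H(P))/a\,dx=|P|$, so it is locally affine and not constant. By Theorem~\ref{thm-erg}(iv), convergence fails for all these slopes.

Assumption (E) holds for instance for $N=2$, $a\equiv1$ and
\[
l(x)=\cos2\pi x_1+2\cos2\pi x_2+\cos2\pi(x_1+x_2).
\]
Indeed, along a line with direction $e$, the normal derivative of $l$ is a sum of three sinusoids with frequencies $|e_1|$, $|e_2|$ and $|e_1+e_2|$. At most one of them has zero amplitude and at most one has zero frequency. So the sum cannot vanish on a half-line if the frequencies are distinct. The remaining directions are $(1,0)$, $(0,1)$, $(1,\pm1)$, $(1,-2)$ and $(2,-1)$. For $(1,\pm1)$, the first two sinusoids have the same frequency but different amplitudes. For the other four, some nonzero frequency is carried by a single term with nonzero amplitude.

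\subsection{The exceptional times in Theorem~\ref{thm-ae}}\label{ex-times}

Let $N=1$, $H(p)=p^2/2$ and $u_0(y)=\inf_{n\ge0}\{2|y-3^n|-3^n\}$, which is Lipschitz. Then
\[
u(x,t)=\min_{n\ge0}\{g_t(x-3^n)-3^n\},
\]
where $g_t(y)=y^2/(2t)$ for $|y|\le2t$ and $g_t(y)=2|y|-2t$ otherwise. Along $t_n=3^n$, only the term of index $n$ matters, and $u(x,t_n+t)-u(0,t_n)\to-x-t/2$. Along $t_n=2\cdot3^n$, the terms $n$ and $n+1$ are equal at $x=0$, and the limit is
\[
\min\Big\{-\frac x2-\frac t8,\ -\frac{3x}2-\frac{9t}8\Big\}.
\]
So the set $E$ must be unbounded. For $\theta$ near $1$, the sequence $t_n=\theta\,3^n$ gives the constant $c=1/(2\theta^2)$. Hence $c$ depends on the subsequence, even outside a set of density zero.

\appendix
\section{Classical facts on convex Hamilton-Jacobi equations}

We refer to~\cite{ishii08,fs05,ds06} and to Ishii's lectures in~\cite{abil13} for the following statements, and to Barron and Jensen~\cite{bj90} for the last one.

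\begin{theorem}\label{tools}
Assume~\eqref{convex}-\eqref{coercive}.

\noindent (i) For every compact set $Q$, the function $L(\cdot,0)$ is bounded on $Q$. There is $C_Q$ such that any $x,y\in Q$ are joined by a curve whose duration and action are at most $C_Q|x-y|$.

\noindent (ii) Let $O\subset\R^n$ be open and let $F\in C(O\times\R^n)$ be convex in its second variable. Let $w$ be locally Lipschitz with $F(y,Dw)\le0$ a.e. in $O$, and let $\zeta$ be an absolutely continuous curve in $O$. For a.e. $s$, there is $P$ with $F(\zeta(s),P)\le0$ and $\frac d{ds}w(\zeta(s))=P\cdot\dot\zeta(s)$.

\noindent (iii) For a locally Lipschitz function $v$ on an open set, the following are equivalent: $H(x,Dv)\le c$ in the viscosity sense; $H(x,Dv)\le c$ a.e.; and $v(x)-v(y)\le A(\xi)+ct$ for every curve $\xi$ in this set going from $y$ to $x$ in time $t$. It is enough to consider curves of small duration. The same equivalences hold for $u_t+H(x,Du)\le0$, with the inequality $u(x,s+t)-u(y,s)\le A(\xi)$.

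\noindent (iv) A locally Lipschitz function such that $u(\cdot,t+\tau)=S_\tau u(\cdot,t)$ for all $t$ and all $\tau\ge0$ is a viscosity solution of $u_t+H(x,Du)=0$. If $u$ is a locally Lipschitz viscosity solution near $(x,t)$, there is a calibrated curve on some interval $[t-\tau,t]$, $\tau>0$, which ends at $x$.

\noindent (v) The infimum of a locally equi-Lipschitz family of viscosity solutions is a viscosity solution, provided that it is finite.
\end{theorem}

Part (ii) is the chain rule for Clarke's generalized gradient. The second half of (iv) is local. It reduces to the Lax-Oleinik formula on a torus, once $H$ and $u(\cdot,t-\tau)$ are modified away from $x$, because Lipschitz solutions have a finite speed of propagation.

\begin{thebibliography}{99}

\bibitem{abil13}
Y.~Achdou, G.~Barles, H.~Ishii, and G.~L. Litvinov.
{\em Hamilton-Jacobi equations: approximations, numerical analysis and applications}. Lecture Notes in Math. 2074, Springer, 2013.

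\bibitem{bcoq}
F.~Baccelli, G.~Cohen, G.~J. Olsder, and J.-P. Quadrat.
{\em Synchronization and linearity}. Wiley, 1992.

\bibitem{bim13}
G.~Barles, H.~Ishii, and H.~Mitake.
A new PDE approach to the large time asymptotics of solutions of Hamilton-Jacobi equations.
{\em Bull. Math. Sci.}, 3:363--388, 2013.

\bibitem{blnp}
G.~Barles, O.~Ley, T.-T. Nguyen, and T.~V. Phan.
Large time behavior of unbounded solutions of first-order Hamilton-Jacobi equations in the whole space.
arXiv:1709.08387.

\bibitem{bqr}
G.~Barles, A.~Quaas, and A.~Rodr\'iguez.
Large-time behavior of unbounded solutions of viscous Hamilton-Jacobi equations in $\R^N$.
arXiv:2004.02445.

\bibitem{br06}
G.~Barles and J.-M. Roquejoffre.
Ergodic type problems and large time behaviour of unbounded solutions of Hamilton-Jacobi equations.
{\em Comm. Partial Differential Equations}, 31:1209--1225, 2006.

\bibitem{bs00}
G.~Barles and P.~E. Souganidis.
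On the large time behavior of solutions of Hamilton-Jacobi equations.
{\em SIAM J. Math. Anal.}, 31:925--939, 2000.

\bibitem{bs00b}
G.~Barles and P.~E. Souganidis.
Some counterexamples on the asymptotic behavior of the solutions of Hamilton-Jacobi equations.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330:963--968, 2000.

\bibitem{bj90}
E.~N. Barron and R.~Jensen.
Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians.
{\em Comm. Partial Differential Equations}, 15:1713--1742, 1990.

\bibitem{berroq}
P.~Bernard and J.-M. Roquejoffre.
Convergence to time-periodic solutions in time-dependent Hamilton-Jacobi equations on the circle.
{\em Comm. Partial Differential Equations}, 29:457--469, 2004.

\bibitem{besi}
A.~S. Besicovitch.
{\em Almost periodic functions}. Cambridge University Press, 1932.

\bibitem{cgmt}
F.~Cagnetti, D.~Gomes, H.~Mitake, and H.~V. Tran.
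A new method for large time behavior of degenerate viscous Hamilton-Jacobi equations with convex Hamiltonians.
arXiv:1212.4694.

\bibitem{cz26}
Q.~Chen and Z.-X. Zhu.
Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax-Oleinik semigroup.
arXiv:2611.03505.

\bibitem{ds06}
A.~Davini and A.~Siconolfi.
A generalized dynamical approach to the large time behavior of solutions of Hamilton-Jacobi equations.
{\em SIAM J. Math. Anal.}, 38:478--502, 2006.

\bibitem{fathi98}
A.~Fathi.
Sur la convergence du semi-groupe de Lax-Oleinik.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 327:267--270, 1998.

\bibitem{fm00}
A.~Fathi and J.~N. Mather.
Failure of convergence of the Lax-Oleinik semi-group in the time-periodic case.
{\em Bull. Soc. Math. France}, 128:473--483, 2000.

\bibitem{fs05}
A.~Fathi and A.~Siconolfi.
PDE aspects of Aubry-Mather theory for quasiconvex Hamiltonians.
{\em Calc. Var. Partial Differential Equations}, 22:185--228, 2005.

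\bibitem{gs01}
Th.~Gallay and S.~Slijep\v{c}evi\'c.
Energy flow in formally gradient partial differential equations on unbounded domains.
{\em J. Dynam. Differential Equations}, 13:757--789, 2001.

\bibitem{ii09}
N.~Ichihara and H.~Ishii.
Long-time behavior of solutions of Hamilton-Jacobi equations with convex and coercive Hamiltonians.
{\em Arch. Ration. Mech. Anal.}, 194:383--419, 2009.

\bibitem{ishii08}
H.~Ishii.
Asymptotic solutions for large time of Hamilton-Jacobi equations in Euclidean $n$ space.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 25:231--266, 2008.

\bibitem{im07}
H.~Ishii and H.~Mitake.
Representation formulas for solutions of Hamilton-Jacobi equations with convex Hamiltonians.
{\em Indiana Univ. Math. J.}, 56:2159--2183, 2007.

\bibitem{kt85}
A.~Kor\'anyi and J.~C. Taylor.
Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces.
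{\em Proc. Amer. Math. Soc.}, 94:273--278, 1985.

\bibitem{ln}
O.~Ley and V.~D. Nguyen.
Large time behavior for some nonlinear degenerate parabolic equations.
arXiv:1306.0748.

\bibitem{lwwy}
Q.~Liu, K.~Wang, L.~Wang, and J.~Yan.
A necessary and sufficient condition for convergence of the Lax-Oleinik semigroup for reversible Hamiltonians on $\R^n$.
{\em J. Differential Equations}, 261, 2016.

\bibitem{nr99}
G.~Namah and J.-M. Roquejoffre.
Remarks on the long time behaviour of the solutions of Hamilton-Jacobi equations.
{\em Comm. Partial Differential Equations}, 24:883--893, 1999.

\bibitem{panov}
E.~Yu. Panov.
On almost periodic viscosity solutions to Hamilton-Jacobi equations.
{\em Minimax Theory Appl.}, 5, 2020.

\end{thebibliography}

\end{document}
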